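\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Freezing of self-gravitating domain wall networks beyond the one-scale model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain wall network that dominates the Universe is expected to freeze in comoving coordinates. The evidence for this comes from scaling arguments and from the phenomenological one-scale model. We derive freezing from the classical field equations, coupled to the Friedmann equation through the mean energy density. We allow any number of scalar fields, a general multi-well potential and inhomogeneous data of arbitrary size. The mean number of walls that will ever pass a comoving observer after time $t$ is bounded by a constant times $H(t)$. For the quartic model the bound is $(2\sqrt2/3\pi)H/G\sigma$, up to corrections of relative order $H/m$, where $\sigma$ is the tension and $m$ the scalar mass. The field therefore converges at almost every comoving point. Unless it relaxes to a single vacuum, the energy density is bounded below by a multiple of $1/a$, and the scale factor grows at least as $t^2$. Relaxation is impossible for unbiased ergodic data, and it is impossible for biased networks that pass an explicit threshold. If dense Hubble volumes carry a vanishing share of the energy, then $a=t^{2+o(1)}$ and the mean squared velocity tends to zero on average. An example shows that some such condition is necessary.
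\end{abstract}
\maketitle

\section{Introduction}

Domain walls (DWs) appear when a discrete symmetry breaks spontaneously~\cite{Kibble}. On a prescribed radiation or matter background their network coarsens with a characteristic length $L\propto t$ and does not freeze~\cite{PRS,AMO,Frustrated}. The wall density $\sigma/L$ then overtakes the background when $H\sim G\sigma$. The long-standing expectation is that the network subsequently becomes comoving, with $L\propto a\propto t^2$~\cite{ZKO,AMO}.

This expectation underlies studies of perturbations and gravitational waves from a wall-dominated era~\cite{Faroughy,Hong,RZ}, and Ref.~\cite{Faroughy} points out that it has not been proved. Recent lattice work covers many prescribed decelerating backgrounds, but reaches the accelerating case only by extrapolation~\cite{Dankovsky}.

The closest earlier work is that of Zeng~\cite{Zeng}, who coupled the velocity-dependent one-scale (VOS) model to the Friedmann equation. That paper finds that the radiation-era scaling point is a saddle and that no physical fixed point is stable. Its numerical trajectories approach a frozen state. The absence of stable fixed points does not determine the global flow, however. More importantly, as Ref.~\cite{Zeng} notes, the VOS closure is untested in this regime. It assumes that one length gives both the separation and the curvature of the walls, and it does not include a vacuum bias.

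The question we address is whether freezing follows from the field equations themselves.

We show that it does, keeping the homogeneous metric of Ref.~\cite{Zeng} and discarding the closure. There are three results.
\begin{enumerate}
\item In every solution, almost every comoving point is crossed by only finitely many walls. The mean number of crossings after time $t$ is at most of order $H(t)/G\sigma$.
\item Either the field relaxes to one vacuum, or $\rho\ge{\rm const}/a$ and $a\ge{\rm const}\times t^2$. Unbiased ergodic data always give the second outcome.
\item In the second case the exponents are exactly $-1$ and $2$, and the velocity decays on average, provided dense Hubble volumes carry a vanishing share of the energy.
\end{enumerate}
We use no thin-wall approximation, and the potential may support junctions.

The mechanism is a finite budget. Kinetic and gradient energy both reduce $H$, and $H$ cannot become negative, so both have finite time integrals. A virial identity shows that each wall crossing uses up a fixed part of this budget. On a prescribed background there is no such constraint, and the number of crossings in scaling, $\int(v/L)\,\dd t$, diverges.

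Section~\ref{sec:vos} settles the global behavior of the VOS system, as a baseline. Section~\ref{sec:field} introduces the field system and proves the first two results. Section~\ref{sec:law} treats the expansion law, and Sec.~\ref{sec:end} discusses the scope of the results. Technical steps are given in two appendices. Throughout, $M^2=1/8\pi G$, $a(0)=1$, $N=\ln a$, and $\tau=\int_0^t\dd t/a$.

\section{VOS Model with Backreaction}
\label{sec:vos}

With $y=HL$ and $\rho_w=\sigma/L$, the system of Ref.~\cite{Zeng} reads
\begin{align}
\frac{\dd\ln(L/a)}{\dd N}&=3v^2+\frac{c_wv}{y},\label{eq:L}\\
\frac{\dd v}{\dd N}&=(1-v^2)\Big(\frac{k_w}{y}-3v\Big),\label{eq:v}\\
\frac{\dd(a^4\rho_r)}{\dd N}&=\frac{c_wv}{y}\,a^4\rho_w,\label{eq:r}
\end{align}
with $3M^2H^2=\rho_w+\rho_r$. Here $v$ is the root-mean-square wall velocity and $\rho_r$ is the radiation density. We let the loss and curvature coefficients $c_w,k_w$ be any nonnegative Lipschitz functions of $v\in[0,1]$. We start from $0<L<\infty$, $0\le v<1$ and $\rho_r\ge0$.

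By Eq.~\eqref{eq:L}, $L\ge L(0)a$. Hence $y^2\ge\sigma L/3M^2$ grows at least as $a$. Once $k_w/y\le1/2$, Eq.~\eqref{eq:v} drives $v$ below $1/2$ and keeps it there. Thereafter $\dd v/\dd N\le k_w/y-9v/4$, so $v=O(a^{-1/2})$.

The right side of Eq.~\eqref{eq:L} is then $O(1/a)$, which is integrable in $N$, and Eq.~\eqref{eq:r} gives $\rho_r=O(a^{-2})$. Thus $L/a$, $aH^2$ and $y/\sqrt a$ have finite positive limits. Finally, $u=\sqrt a\,v$ obeys $\dd u/\dd N=k_w\sqrt a/y-5u/2+o(1)$. Every trajectory therefore satisfies
\begin{equation}
\frac La\to{\rm const},\qquad Ht\to2,\qquad vy\to\frac25k_w(0).
\label{eq:voslimit}
\end{equation}
This proves the global convergence observed in Ref.~\cite{Zeng}. The final values reported there, $v\simeq5.7\times10^{-4}$ and $y\simeq466$ for $k_w=0.66$, agree with the last limit.

The argument rests on Eqs.~\eqref{eq:L} and \eqref{eq:v}, which are the closure. We make no further use of them.

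\section{Self-Consistent Field--Friedmann System}
\label{sec:field}

Let $\phi$ have finitely many real components, and let $V'$ and $V''$ denote the gradient and Hessian of the potential in field space. Define
\begin{equation}
e_K=\frac{|\dot\phi|^2}2,\quad e_G=\frac{|\nabla\phi|^2}{2a^2},\quad e=e_K+e_G+V.
\end{equation}
The means of $e_K,e_G,V,e$ are $\rho_K,\rho_G,\rho_V,\rho_\phi$. The system is
\begin{gather}
\ddot\phi+3H\dot\phi-a^{-2}\nabla^2\phi+V'(\phi)=0,\label{eq:field}\\
3M^2H^2=\rho\equiv\rho_\phi+\rho_b,\qquad H(0)>0.\label{eq:fried}
\end{gather}
The background fluid has density $\rho_b=\rho_b(0)a^{-3(1+w)}\ge0$, with $0\le w\le1$. This is the usual model of self-consistent expansion in lattice cosmology~\cite{CosmoLattice}. Energy shed by the walls as scalar waves is included in $\rho_\phi$.

\textit{Assumptions.} The potential is smooth, has minimum value zero and has finitely many critical points. Its zeros, which we call vacua, have positive definite Hessians. We require $|V''|\le C(1+|\phi|^2)$ everywhere, and $V\ge|\phi|^2/C$ at large field. False vacua are allowed.

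The initial data $(\phi,\dot\phi)$ form a smooth random field with $\langle e\rangle<\infty$, whose law is invariant and ergodic under translations. Means $\langle\cdot\rangle$ are then also volume averages, and probabilities are volume fractions. Smooth stationary Gaussian fields with a spectral density qualify. So does any single smooth configuration in a periodic box, after a uniformly random shift. Appendix~\ref{app:avg} shows that solutions exist and justifies the averaging of local identities.

\textit{The budget.} Averaging the local energy balance gives
\begin{equation}
-\frac{\dot\rho}{3H}=-2M^2\dot H=2\rho_K+\frac23\rho_G+(1+w)\rho_b.
\label{eq:ray}
\end{equation}
Hence $-3H^2\le\dot H\le0$. In particular $H$ stays positive and $a\to\infty$. Integration yields
\begin{equation}
\int_t^\infty(3\rho_K+\rho_G)\,\dd t'\le3M^2H(t).
\label{eq:budget}
\end{equation}
The corresponding bound on $\int\dot\phi^2\dd t$ is a familiar tool for homogeneous fields~\cite{Rendall}. We use it here to count walls.

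\textit{Counting walls.} Choose a small closed ball around each local minimum of $V$, and call these disjoint balls wells. A passage at a comoving point $\mathbf x$ is a time interval during which $\phi(\mathbf x,\cdot)$ travels from one well to another. Let $n(t)$ be the maximal number of nonoverlapping passages at $\mathbf x$ after time $t$.

We also need a $C^2$ function $U(\phi)$ and a mass $m$ such that
\begin{equation}
0\le U\le V,\quad U'\cdot V'\ge|U'|^2,\quad-\frac{m^2}2\le U''\le m^2.
\label{eq:U}
\end{equation}
For any $R>0$ we can take $U=U_R\equiv g(V)$ with $m$ large enough. Here $g$ is smooth, $0\le g'\le1$, $g(s)=s$ for $s\le R$, and $g$ is constant for $s\ge R+1$.

Let $b$ be the infimum of $\int|U'||\dd\phi|$ over curves joining different wells. For large $R$ we have $b>0$. Indeed, each such curve crosses a thin shell around its first well, on which $|U'|=|V'|$ is bounded below.

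\medskip
\textit{Result 1 (freezing). Every solution satisfies, for all $t\ge0$,}
\begin{equation}
\langle n(t)\rangle\le\bar n(t)\equiv\frac{3mM^2H}{\sqrt2\,b}\Big(1+\frac Hm+\frac{3H^2}{m^2}\Big).
\label{eq:count}
\end{equation}
\textit{Moreover, at each $\mathbf x$ the field converges with probability one to a critical point $\phi_\infty(\mathbf x)$ of $V$.}

\medskip
\textit{Proof.} Put $J=\langle U'\cdot\dot\phi\rangle=\dd\langle U\rangle/\dd t$. Multiplying Eq.~\eqref{eq:field} by $U'$ and averaging gives the virial identity
\begin{multline}
\langle U'\cdot V'\rangle+\dot J+3HJ\\
=\big\langle U''(\dot\phi,\dot\phi)-a^{-2}U''(\partial_i\phi,\partial_i\phi)\big\rangle.
\label{eq:virial}
\end{multline}
By Eq.~\eqref{eq:U}, the right side is at most $m^2(2\rho_K+\rho_G)$. Since $U\ge0$ and $U''\le m^2$, we also have $|U'|^2\le2m^2U$. Hence
\begin{equation}
|J|\le2m\sqrt{\rho_K\rho_V}\le m\rho.
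\end{equation}
Because $\dot H\le0$ and $U\ge0$, integration by parts gives
\begin{equation}
-\int_t^T3HJ\,\dd t'\le3H(t)\langle U\rangle(t)\le3H(t)\rho(t).
\end{equation}
By Eq.~\eqref{eq:budget} there is a sequence $T\to\infty$ along which $\rho_K\to0$, and so $J\to0$. Integrating Eq.~\eqref{eq:virial} up to these times, we find
\begin{equation}
\int_t^\infty\!\langle|U'|^2\rangle\le m^2\!\int_t^\infty\!(2\rho_K+\rho_G)+(m+3H)\rho,
\label{eq:force}
\end{equation}
where the last term is evaluated at $t$.

Now combine Eqs.~\eqref{eq:budget} and \eqref{eq:force} with the pointwise inequality $|U'||\dot\phi|\le|U'|^2/(\sqrt2m)+me_K/\sqrt2$. The outcome is
\begin{equation}
\int_t^\infty\!\langle|U'||\dot\phi|\rangle\le\frac{3mM^2H}{\sqrt2}+\frac{(m+3H)\rho}{\sqrt2\,m}.
\label{eq:length}
\end{equation}
Each passage contributes at least $b$ to $\int|U'||\dot\phi|\,\dd t$. With $\rho=3M^2H^2$, this proves Eq.~\eqref{eq:count}.

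For convergence, apply Eqs.~\eqref{eq:force} and \eqref{eq:length} to $U_R$ for all integers $R\ge1$. With probability one, the curve $\phi(\mathbf x,\cdot)$ has
\begin{equation}
\int_0^\infty\big(|U_R'|^2+|U_R'||\dot\phi|\big)\,\dd t<\infty\quad\text{for all }R.
\label{eq:finite}
\end{equation}
It also has a finite accumulation point with probability one, since Fatou's lemma gives $\langle\liminf V\rangle\le\rho(0)$. If the curve did not converge to that point, it would cross a thin shell around it infinitely often. The shell can be chosen free of critical points, which contradicts Eq.~\eqref{eq:finite} for large $R$. The first term in Eq.~\eqref{eq:finite} forces the limit to be critical. $\square$

\medskip
\textit{Quartic model.} Take one field with $V=\lambda(\phi^2-\eta^2)^2/4$. The scalar mass is $m=\sqrt{2\lambda}\,\eta$, the tension is $\sigma=2m\eta^2/3$, and $V(0)=3m\sigma/16$. Conditions~\eqref{eq:U} hold with this $m$ if we set $U=V$ for $|\phi|\le\eta$ and $U=m^2(|\phi|-\eta)^2/2$ otherwise.

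We may take the half-lines $\pm\phi\ge\eta/\sqrt2$ as the wells. Then $b=3V(0)/2=9m\sigma/32$, and
\begin{equation}
\langle n(t)\rangle\le\frac{2\sqrt2}{3\pi}\,\frac H{G\sigma}\Big(1+\frac Hm+\frac{3H^2}{m^2}\Big).
\label{eq:quartic}
\end{equation}
The coefficient is about $0.30$. Once $H\ll G\sigma$ and $H\ll m$, all but a small fraction of comoving space will never see another wall pass.

\textit{Survival.} Result 1 leaves open whether any walls remain. We say that the solution relaxes if there is one vacuum $p$ with $\phi_\infty=p$ almost everywhere.

\medskip
\textit{Result 2 (survival and domination). If the solution does not relax, there is a constant $c>0$ such that}
\begin{equation}
\rho\ge\frac ca,\qquad a\ge\Big(1+t\sqrt{\frac c{12M^2}}\Big)^2
\label{eq:lower}
\end{equation}
\textit{for all $t\ge0$. Consequently $\tau(\infty)<\infty$ and $\rho_b/\rho=O(a^{-2-3w})$. Relaxation is impossible in either of the following cases.}

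\textit{(a) Both $V$ and the law of the data are invariant under an orthogonal map $S$ of field space that fixes no vacuum.}

\textit{(b) At some time $t$, two different wells each occupy a volume fraction greater than $\bar n(t)$.}

\medskip
\textit{Proof.} If $V(\phi_\infty)>0$ with positive probability, Fatou's lemma gives $\liminf\rho_V>0$, so $\liminf a\rho>0$.

Otherwise $\phi_\infty$ takes values among the vacua, and some vacuum $p$ has probability strictly between $0$ and $1$. Choose a smooth, compactly supported function $h(\phi)$ that equals $1$ near $p$ and $0$ near the other vacua. Then $|h'|\le C_h\sqrt{2V}$ for some constant $C_h$.

We use the Bogomolny--Modica--Mortola inequality $\sqrt{2V}|\nabla\phi|\le a(V+e_G)$~\cite{Bogomolny,MM}. Integrating along the segment from $0$ to a comoving point $\mathbf r$ and averaging, we get
\begin{equation}
\big\langle|h(\phi(\mathbf r,t))-h(\phi(0,t))|\big\rangle\le C_h|\mathbf r|\,a\rho_\phi.
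\end{equation}
By Result 1 and dominated convergence, the left side tends to the probability that exactly one of $\phi_\infty(0)$ and $\phi_\infty(\mathbf r)$ equals $p$. This probability is positive for some $\mathbf r$. If it were not, the event $\phi_\infty(0)=p$ would be translation invariant, contradicting ergodicity. Thus $\liminf a\rho>0$ here too.

Since $a\rho$ is continuous and positive, it is bounded below by some $c>0$. The Friedmann equation gives $\dd\sqrt a/\dd t\ge\sqrt{c/12M^2}$. This proves Eq.~\eqref{eq:lower}, and the two consequences follow.

In case (a), the law of $\phi_\infty$ is $S$-invariant, so it cannot be concentrated on one vacuum. In case (b), fix any vacuum $p$. One of the two occupied wells is not the well of $p$. By Eq.~\eqref{eq:count}, a positive fraction of space starts in that well and makes no passage after $t$. These points never enter the well of $p$, so they do not converge to $p$. $\square$

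\medskip
When $H\to0$, the proof shows that a nonrelaxing solution ends with at least two vacua, each filling a positive fraction of comoving space. This is a frozen network. Equation~\eqref{eq:lower} excludes not only the scaling attractor, but every late-time law $a\propto t^\beta$ with $\beta<2$.

Case (b) requires no symmetry. It gives a rigorous form to the usual estimate that a bias must act before $H$ falls to about $G\sigma$~\cite{Vilenkin81,GGK}. After the threshold is passed, the pressure difference can no longer remove the disfavored domains.

\section{Late-Time Expansion Law}
\label{sec:law}

It remains to ask whether the lower bounds \eqref{eq:lower} have the right exponents.

\textit{An obstruction.} In general they do not. Take the quartic model in a periodic box of side $4r$, with $\phi=\dot\phi=0$ initially on a ball of radius $r$. While $\tau\le r/2$, finite propagation speed keeps $\phi=0$ on the concentric ball of radius $r/2$. Hence $\rho\ge\pi V(0)/384\equiv3M^2H_1^2$, and so $\tau\le1/H_1$.

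If $r>2/H_1$, then $\tau$ never reaches $r/2$, and $H\ge H_1$ forever. This is the counterpart, in the averaged model, of topological inflation~\cite{Linde,Vilenkin94}. The VOS model cannot describe it.

\textit{Dense Hubble volumes.} We show that persistent dense regions are the only obstruction. Let $\bar e(\mathbf x,t)$ be the mean of $e$ over the ball of physical radius $1/H$ centered at $\mathbf x$. For a fixed density $\theta>0$, define
\begin{equation}
f_\theta=\frac{\langle(\bar e-\theta)_+\rangle}\rho\in[0,1].
\end{equation}
This is at most the share of the energy carried by Hubble volumes denser than $\theta$. A Hubble volume crossed by a few ordinary walls has $\bar e\sim\sigma H$, so it stops contributing once $H$ is small.

Following Ref.~\cite{AMO}, we measure the velocity by $v^2=2\rho_K/\rho_\phi$, which is exact for a boosted planar kink.

\medskip
\textit{Result 3 (expansion law). Suppose the solution does not relax, and that}
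\begin{equation}
\lim_{N\to\infty}\frac1N\int_0^Nf_\theta\,\dd N'=0\quad\text{for every }\theta>0.
\label{eq:dilute}
\end{equation}
\textit{Then}
\begin{equation}
\rho_\phi=a^{-1+o(1)},\quad a=t^{2+o(1)},\quad\frac1N\int_0^N\!v^2\dd N'\to0.
\label{eq:law}
\end{equation}

In terms of $L=\sigma/\rho_\phi$, the first relation is $L=a^{1+o(1)}$. The proof compares the potential energy with the other two terms, through
\begin{equation}
D=V-e_G-2e_K.
\end{equation}
Let $\zeta_j=\cos^2[\pi(N-j)/2]$ for $|N-j|\le1$, and zero otherwise. These functions sum to one over the integers $j$. Write $a_j,H_j,\rho_j$ for the values at $N=j$. Appendix~\ref{app:bound} proves the following estimate, which holds for all solutions.

\medskip
\textit{Virial bound. For each $\delta>0$ there are $\theta,H_*>0$, depending only on $V$ and $\delta$, such that for $j\ge2$ and $H_j\le H_*$,}
\begin{equation}
\int\zeta_j\frac{\langle D\rangle}\rho\,\dd N\le\delta+C\int_{j-1}^{j+1}f_\theta\,\dd N.
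\label{eq:window}
\end{equation}
\textit{The constant $C$ depends only on $V$.}

\medskip
Physically, $D>0$ means tension in all three spatial directions. Stress conservation prevents such matter from being concentrated within a dilute Hubble volume.

\textit{Proof of Result 3.} Since $\langle\bar e\rangle=\rho_\phi$, we have $f_\theta\ge(\rho_\phi-\theta)/\rho$. Also $\rho_b\to0$. A positive limit of $\rho$ would therefore violate Eq.~\eqref{eq:dilute}, so $H\to0$.

Equation~\eqref{eq:ray} can be written as
\begin{equation}
\frac{\dd\ln(a\rho)}{\dd N}=\frac{\langle D\rangle-3\rho_K-(2+3w)\rho_b}\rho.
\label{eq:arho}
\end{equation}
Sum Eq.~\eqref{eq:window} over the large $j\le N-1$. The omitted intervals contribute $O(1)$, because $|\langle D\rangle|\le2\rho$. Using Eq.~\eqref{eq:dilute} and letting $\delta\to0$, we obtain
\begin{equation}
\limsup_{N\to\infty}\frac1N\Big\{\ln(a\rho)+3\int_0^N\frac{\rho_K}\rho\,\dd N'\Big\}\le0.
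\end{equation}
By Result 2, $\ln(a\rho)$ is bounded below. The integral is nonnegative, so each term in braces is $o(N)$. Result 2 also gives $\rho_\phi/\rho\to1$, which proves the first and third relations in Eq.~\eqref{eq:law}. The second follows from $H=a^{-1/2+o(1)}$ and $\dd t=\dd N/H$. $\square$

\medskip
\textit{Planar arrays.} Condition~\eqref{eq:dilute} can be deduced from the initial data when these depend on one coordinate, with comoving period $\Lambda$. Slicing the Hubble ball by planes gives
\begin{equation}
\bar e\le\Big(\frac32+\frac34aH\Lambda\Big)\rho_\phi\le2\Xi,\quad\Xi\equiv(1+aH\Lambda)\rho.
\end{equation}
Fix $\delta=1/6$ in the virial bound, with its $\theta$ and $H_*$. Suppose $\Xi(0)$ is small, so that in particular $H(0)\le H_*$.

As long as $2\Xi\le\theta$, we have $f_\theta=0$. Equations~\eqref{eq:window} and \eqref{eq:arho} then give $\rho\le C\rho(0)a^{-5/6}$, and hence $\Xi\le C\,\Xi(0)a^{-1/4}$, with $C$ an absolute constant. For small enough $\Xi(0)$, continuity shows that this holds forever. Thus $\Xi\to0$ and Eq.~\eqref{eq:dilute} is satisfied.

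A widely spaced array of quartic kinks and antikinks, with $\phi(x+\Lambda/2)=-\phi(x)$, $\dot\phi=0$ and $\rho_b=0$, has small $\Xi(0)$. It also falls under case (a) of Result 2, with $S\phi=-\phi$. The exponents in Eq.~\eqref{eq:lower} are therefore optimal.

\section{Conclusions and Discussion}
\label{sec:end}

Freezing of a self-gravitating DW network does not depend on the one-scale description. In the field--Friedmann system, a comoving point has on average a finite number of wall crossings ahead of it, bounded by Eq.~\eqref{eq:count}. Every unbiased ergodic network survives and dominates, and the Universe acquires an event horizon. These statements need no assumption on the shape, thickness or speed of the walls.

The main estimate also tolerates energy transfer to the fluid. Add a term $\Gamma\dot\phi$ to Eq.~\eqref{eq:field}, with constant $\Gamma\ge0$, and a source $2\Gamma\rho_K$ to the fluid equation. Equation~\eqref{eq:ray} is unchanged, and $3H$ becomes $3H+\Gamma$ in the virial identity. Result 1 then holds with an extra term $\Gamma H/m^2$ in the bracket of Eq.~\eqref{eq:count}. Result 2 holds except for the statement about $\rho_b/\rho$.

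Two limitations should be stated. First, the fields are classical and the metric is homogeneous. The local gravity of a wall matters when $H\lesssim G\sigma$~\cite{IS}, and, like Ref.~\cite{Zeng}, we neglect it. Our results are not theorems about the full Einstein equations.

Second, Result 3 gives exponents and an averaged velocity, rather than the limits in Eq.~\eqref{eq:voslimit}, and it assumes Eq.~\eqref{eq:dilute}. We have shown that this assumption cannot simply be dropped, and we have verified it for dilute planar arrays. We have not proved it for generic three-dimensional data. Results 1 and 2 do not use it.

\appendix

\section{Averages and Existence}
\label{app:avg}

Fix a continuous function $H(t)$ with $0\le H\le H_0\equiv\sqrt{\rho(0)/3M^2}$. The nonlinearity in Eq.~\eqref{eq:field} grows at most cubically, so it is locally Lipschitz from $H^1_{\rm loc}$ to $L^2_{\rm loc}$. The standard energy method for subcritical wave equations~\cite{Jorgens} gives a unique global classical solution, with unit propagation speed in $\tau$. The local energy balance is
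\begin{equation}
\dot e-a^{-2}\partial_i(\dot\phi\cdot\partial_i\phi)=-H(6e_K+2e_G).
\label{eq:local}
\end{equation}
It bounds the energy in a ball by the initial energy in a ball whose radius is larger by $t$. Thus $\langle e\rangle$ is locally bounded in time. By uniqueness, the solution inherits the invariances and the ergodicity of the data.

Consider a local identity $\dot A+\nabla\cdot\mathbf B=F$ with $|A|,|\mathbf B|,|F|\le Ce$. Integrate it against a compactly supported spatial function of unit integral, and take the mean. The flux term vanishes because $\langle\mathbf B\rangle$ is independent of position. Hence $\dd\langle A\rangle/\dd t=\langle F\rangle$.

Applied to Eq.~\eqref{eq:local}, this gives Eq.~\eqref{eq:ray}. It also gives Eq.~\eqref{eq:virial}. There the one term not bounded by $Ce$ is $U'\cdot V'\ge0$, and the integrated identity itself shows that this term is integrable.

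Finally, consider the map $H\mapsto\sqrt{\rho/3M^2}$. Since $-6H\rho\le\dot\rho\le0$, it preserves the convex set $0\le H\le H_0$, and its image is uniformly Lipschitz. It is continuous for locally uniform convergence, by continuous dependence of $\phi$ on $H$ and dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, which solves Eqs.~\eqref{eq:field} and \eqref{eq:fried}. Our results hold for every solution, so we do not need uniqueness of the fixed point.

\section{Proof of the Virial Bound}
\label{app:bound}

The principle that a divergence-free tensor must degenerate where it concentrates is due to De Philippis and Rindler~\cite{DPR}. Heat extensions have been used for related constrained inequalities by Stolyarov~\cite{Stolyarov}. We give a direct quantitative argument and do not invoke their theorems.

Fix a unit of length. Constants $C$ and $c$ in this appendix depend only on $V$.

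\subsection*{Setup}

In the coordinates $(\tau,\mathbf x)$, define minus the mixed stress tensor by
\begin{gather}
\Theta^0{}_0=e,\qquad\Theta^0{}_i=-\Theta^i{}_0=a^{-2}\partial_\tau\phi\cdot\partial_i\phi,\nonumber\\
\Theta^i{}_k=(V+e_G-e_K)\delta_{ik}-a^{-2}\partial_i\phi\cdot\partial_k\phi.
\end{gather}
The field equation gives
\begin{equation}
\partial_\mu\Theta^\mu{}_0=-aH(6e_K+2e_G),\quad\partial_\mu\Theta^\mu{}_i=-4aH\Theta^0{}_i.
\label{eq:div}
\end{equation}
From now on, norms and contractions are Euclidean. We have $|\Theta|,|D|\le Ce$ and $D\le e$. In the quadratic form of $\Theta$ the mixed entries cancel, and the spatial block is at least $V-e_G-e_K$. Therefore
\begin{equation}
\xi_\mu\Theta^\mu{}_\nu\xi_\nu\ge D|\xi|^2\quad\text{for all }\xi\in\mathbb R^4.
\label{eq:elliptic}
\end{equation}

Use the coordinates $X=a_jH_j(\tau-\tau_j,\mathbf x)$, with derivatives denoted by $\partial$. Since $|\dot H|\le3H^2$, the ratios $a/a_j$, $H/H_j$, $\rho/\rho_j$ and $\dd N/\dd X^0$ are bounded above and below by positive constants on $|N-j|\le2$. Set
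\begin{equation}
\omega=\frac{\zeta_j}\rho\frac{\dd N}{\dd X^0},\qquad[u]=\int\dd X^0\,\langle u\rangle,
\end{equation}
extending $\omega$ by zero. The quantity to be bounded is $[\omega D]$. Note that $[\omega e]\le1$, that $\omega$ is comparable to $\zeta_j/\rho_j$, and that $|\partial\omega|\le C\sqrt{\zeta_j}/\rho_j$.

By Eq.~\eqref{eq:div}, the vector $F_\nu=\partial_\mu(\omega\Theta^\mu{}_\nu)$ obeys $|F|\le C\sqrt{\zeta_j}\,e/\rho_j$.

Let $p_s(X)=(4\pi s)^{-2}\exp(-|X|^2/4s)$ be the heat kernel on $\mathbb R^4$. Denote its convolutions with $\omega e$, $\omega D$, $\omega\Theta$ and $F$ by $E_s$, $D_s$, $\Theta_s$ and $F_s$. Convolution preserves $[\,\cdot\,]$ and the inequality \eqref{eq:elliptic}. The Cauchy--Schwarz inequality gives
\begin{equation}
\big[|F_s|^2/E_s\big]\le\big[|F|^2/\omega e\big]\le C.
\label{eq:source}
\end{equation}
Realizations in which $\omega e$ vanishes identically contribute nothing. In all others $E_s>0$.

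For $0<\alpha\le1/4$ and a density $e_*>0$, introduce the cutoff
\begin{equation}
\chi(E)=\frac{(\rho_jE)^\alpha}{(\rho_jE)^\alpha+e_*^\alpha}.
\end{equation}
With primes on $\chi$ denoting derivatives in $\ln E$, we have $0<\chi'\le\alpha$ and $|\chi''|\le\alpha\chi'$.

Take $s=(\ell H_j)^2$, where $\ell\ge1$ and $\ell H_j\le1$. By symmetry of the kernel,
\begin{equation}
[\omega D]=[D_s\chi(E_s)]+[\omega D\Psi],
\label{eq:split}
\end{equation}
where $\Psi=p_s*(1-\chi(E_s))$. This weight satisfies $0\le\Psi\le1$ and $|\partial\Psi|\le C/\sqrt s$.

\subsection*{The high-density part}

At each smoothing time put $Q=\Theta_s/E_s$, $q=D_s/E_s$, $z=\ln E_s$ and $W=(Q,q,z)$. Both $Q$ and $q$ are bounded. The operator $\partial_s-\partial^2-2\,\partial z\cdot\partial$ annihilates $Q$ and $q$, and it maps $z$ to $-|\partial z|^2$. For smooth $B(W)$, the chain rule therefore gives
\begin{gather}
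(\partial_s-\partial^2)(E_sB)=-E_s\,\mathcal I_B,\nonumber\\
\mathcal I_B=B''(\partial_\mu W,\partial_\mu W)+B_z|\partial z|^2.
\end{gather}

We use only functions $B$ that are bounded, together with their first two derivatives, on the range of $W$. For $s>0$ all terms are then integrable, by Cauchy--Schwarz applied to the derivatives of the kernel. The Laplacian has zero integral, so
\begin{equation}
[E_sB]-[E_1B]=\int_s^1[E_{s'}\mathcal I_B]\,\dd s'.
\label{eq:heat}
\end{equation}
Choosing $B=|Q|^2+q^2$ and then $B=\chi$, we obtain
\begin{equation}
\int_s^1\big[E_{s'}\big(|\partial Q|^2+|\partial q|^2+\chi'|\partial z|^2\big)\big]\dd s'\le C.
\label{eq:squares}
\end{equation}

Now choose $B=q\chi$, for which
\begin{equation}
\mathcal I_B=2\chi'\,\partial q\cdot\partial z+(\chi'+\chi'')\,q|\partial z|^2.
\end{equation}
Equation~\eqref{eq:elliptic} with $\xi=\partial z$, together with ${\rm div}\,\Theta_s=F_s$, implies
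\begin{equation}
q|\partial z|^2\le\partial_\mu z\,Q^\mu{}_\nu\,\partial_\nu z=\Big(\frac{F_{s,\nu}}{E_s}-\partial_\mu Q^\mu{}_\nu\Big)\partial_\nu z.
\end{equation}
Since $0<\chi'+\chi''\le2\chi'$, it follows that
\begin{equation}
\mathcal I_B\le C\chi'|\partial z|\big(|\partial q|+|\partial Q|+|F_s|/E_s\big).
\end{equation}
Insert this in Eq.~\eqref{eq:heat}. Cauchy--Schwarz, Eqs.~\eqref{eq:source} and \eqref{eq:squares}, and the bounds $\chi'\le\alpha$ and $D_1\le E_1$ give
\begin{equation}
[D_s\chi(E_s)]\le[E_1\chi(E_1)]+C\sqrt\alpha.
\end{equation}

The Hubble balls have bounded radius in the coordinates $X$. Hence $p_1$ is at most a constant times the average of $p_2$ over translations by such a ball. This gives $E_1\le Cp_2*(\omega\bar e)$.

Using $\bar e\le\theta+(\bar e-\theta)_+$, we can write $E_1\le C\theta/\rho_j+P$, where $P\ge0$ and $[P]\le C\int_{j-1}^{j+1}f_\theta\,\dd N$. At points where $E_1\le2C\theta/\rho_j$ we have $\chi(E_1)\le(2C\theta/e_*)^\alpha$. At all other points $E_1\le2P$. Thus
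\begin{equation}
[D_s\chi(E_s)]\le C\Big\{\sqrt\alpha+\Big(\frac\theta{e_*}\Big)^\alpha+\int_{j-1}^{j+1}\!f_\theta\,\dd N\Big\}.
\label{eq:high}
\end{equation}

\subsection*{The low-density part}

Near each vacuum $p$ we have $(\phi-p)\cdot V'=2V+O(|\phi-p|^3)$. Choose disjoint balls of radius $r_1$ around the vacua, on which $(\phi-p)\cdot V'\ge V$.

On each ball set $Y=\psi(|\phi-p|)(\phi-p)$, and set $Y=0$ elsewhere. Here $\psi(r)$ is smooth and nonincreasing, equals $1$ for $r\le r_0$, vanishes near $r_1$, and satisfies $r|\psi'|\le1/2$. Such a function exists if $r_0/r_1$ is small. The Jacobian of $Y$ is symmetric, with $-1/2\le Y'\le1$, and $|Y|\le C\sqrt V$.

Define
\begin{equation}
Z=Y\cdot V'+\frac{Y'(\partial_i\phi,\partial_i\phi)-Y'(\partial_\tau\phi,\partial_\tau\phi)}{a^2},
\end{equation}
where the derivatives are comoving. Then $Z\ge Y\cdot V'-e_G-2e_K$, and so
\begin{equation}
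D\le Z+V_{\rm far}.
\label{eq:far}
\end{equation}
Here $V_{\rm far}$ equals $V$ when $\phi$ is farther than $r_0$ from all vacua, and zero otherwise.

By the field equation,
\begin{equation}
a^2Z=\nabla\cdot(Y\cdot\nabla\phi)-(\partial_\tau+2aH)(Y\cdot\partial_\tau\phi).
\end{equation}
Both $|Y\cdot\nabla\phi|$ and $|Y\cdot\partial_\tau\phi|$ are at most $Cae$. Integration by parts gives
\begin{equation}
\big|[\omega\Psi Z]\big|\le CH_j(1+s^{-1/2})\le C/\ell.
\label{eq:Z}
\end{equation}

To bound $[\omega\Psi V_{\rm far}]$, tile $X$-space with cubes of side $H_j$, whose physical size is of order one. For small $H_j$, the cubes meeting the support of $\omega$ lie in $|N-j|\le2$. Let $\mathcal E$ be the mean of $e$ over a cube.

The function $u=({\rm dist}(\phi,\text{vacua})-r_0/2)_+$ satisfies $u^2\le CV$ and $V_{\rm far}\le Cu^4$, by our assumptions on $V$. Also $H_j^2|\partial u|^2\le Ce$. The Sobolev embedding $H^1\subset L^4$ on the unit four-cube shows that the mean of $V_{\rm far}$ over the cube is at most $C\mathcal E^2$.

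Fix $0<\epsilon<1$ and divide the cubes into three classes.

(i) Cubes with $\mathcal E\le\epsilon$ contribute at most $C\epsilon$ in total, by the bound just proved.

(ii) On cubes with $\min\zeta_j<\epsilon$ we have $\omega\le C(\epsilon+H_j)/\rho_j$. They contribute at most $C(\epsilon+1/\ell)$.

(iii) Let $X$ lie in any remaining cube. Keeping only that cube in the convolution, we find for all $X'$
\begin{equation}
\rho_jE_s(X')\ge c\,\epsilon^2\ell^{-4}\exp(-|X'-X|^2/2s).
\end{equation}
Since $1-\chi(E)\le(e_*/\rho_jE)^\alpha$ and $\alpha\le1/4$, a Gaussian integral gives $\Psi(X)\le C(e_*\ell^4/\epsilon^2)^\alpha$.

Adding the three contributions and using Eqs.~\eqref{eq:far} and \eqref{eq:Z}, we obtain
\begin{equation}
[\omega D\Psi]\le C\Big\{\epsilon+\frac1\ell+\Big(\frac{e_*\ell^4}{\epsilon^2}\Big)^\alpha\Big\}.
\label{eq:low}
\end{equation}

Now combine Eqs.~\eqref{eq:split}, \eqref{eq:high} and \eqref{eq:low}. Choose $\alpha$, $\epsilon$ and $1/\ell$ small, then $e_*$, and then $\theta$, so that all terms other than the integral of $f_\theta$ sum to at most $\delta$. Finally take $H_*\le1/\ell$ small enough for the tiling above. This proves Eq.~\eqref{eq:window}. $\square$

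\end{document}
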